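\documentclass{scrartcl}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{recollect}[thm]{Recollections}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hN}{h\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\catperf}{\mathrm{Cat}^{\mathrm{perf}}}
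\newcommand{\Funex}{\mathrm{Fun}^{\mathrm{ex}}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Endbar}{\overline{\mathrm{End}}}
\newcommand{\Nilbar}{\overline{\mathrm{Nil}}}
\newcommand{\NEbar}{\overline{NE}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\trivbar}{\overline{\mathrm{triv}}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\freebar}{\overline{\mathrm{free}}}
\newcommand{\fgt}{\mathrm{fgt}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the twisted Bass-Heller-Swan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirstein and Kremer proved that, for any localising invariant and any exact endofunctor of a stable $\infty$-category, the assembly map of the mapping torus splits off two $\Nil$-terms.
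We give a short proof which needs only basic properties of Verdier quotients.
The general theory of $K$-theory of pushouts, on which the original argument rests, is replaced by an elementary universal property of one twisted Kronecker category.
The same category also yields their splitting for twisted endomorphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

The fundamental theorem of algebraic $K$-theory measures how far $K$-theory is from commuting with mapping tori.
For a ring $R$, it writes $K_n(R[t,t^{-1}])$ as the sum of the expected terms $K_n(R)$ and $K_{n-1}(R)$ and of two $\Nil$-groups.
The theorem originates in work of Bass-Heller-Swan \cite{BHS64} and is due to Quillen in higher degrees \cite{Gra76}.
Twisted forms were found by Waldhausen \cite{Wal78}, Grayson \cite{Gra88} and L\"uck-Steimle \cite{LS16}.
Homotopy coherent forms were found by H\"uttemann-Klein-Vogell-Waldhausen-Williams \cite{HKVWW01} and Saunier \cite{Sau23}, among others.

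Kirstein-Kremer \cite{KK24} brought the two lines of work together.
Their theorem applies to every localising invariant and every exact endofunctor, invertible or not, and they deduce it from Land-Tamme's theorem on the $K$-theory of pushouts \cite{LT23}.
Hermitian analogues have since appeared in \cite{LNS25, CDH26}.
The twisted one, by Levin-Nocera-Saunier, concerns invertible twists and takes its splitting from \cite{KK24}.
We do not know of another proof in the generality of \cite{KK24}.
The purpose of this article is to give a short and self-contained one.

\subsection*{Main results}

Fix an idempotent complete stable $\infty$-category $\cC$ and an exact functor $\alpha \colon \cC \to \cC$.
The \textit{mapping torus} $\cC_{\hN}$, also called the category of twisted automorphisms, is defined by the following pushout of idempotent complete stable $\infty$-categories.
\begin{equation}\label{eq:torus}
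\begin{tikzcd}
\cC \oplus \cC \ar[r, "\id \oplus \id"] \ar[d, "\id \oplus \alpha"'] & \cC \ar[d, "\iota'"] \\
\cC \ar[r, "\iota"] & \cC_{\hN}
\end{tikzcd}
\end{equation}
If we apply a localising invariant $E$ to the span first and take the pushout afterwards, we get the cofiber $E(\cC)_{\hN}$ of $\id - E(\alpha)$.
The square induces the \textit{assembly map} $E(\cC)_{\hN} \to E(\cC_{\hN})$.

Its cofiber is described by two categories $\Nil_\alpha(\cC)$ and $\Nilbar_\alpha(\cC)$ of nilpotent twisted endomorphisms, of the form $x \to \alpha(x)$ and $\alpha(x) \to x$ respectively.
The $\Nil$-terms $NE_\alpha(\cC)$ and $\NEbar_\alpha(\cC)$ are the suspensions of their reduced $E$-theories, see Definition~\ref{def:nil}.

\begin{alphThm}[{\cite[Theorem A]{KK24}}]\label{thm:A}
For every $\cC$, $\alpha$ and $E$ as above, the assembly map is the inclusion of the first summand in a natural decomposition
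\[
E(\cC_{\hN}) \simeq E(\cC)_{\hN} \oplus NE_\alpha(\cC) \oplus \NEbar_\alpha(\cC).
\]
\end{alphThm}

The second theorem of Kirstein-Kremer finds the same $\Nil$-terms in the twisted analogues of polynomial rings.
It is a by-product of our proof.
Write $\alpha^R$ for the right adjoint of $\Ind(\alpha)$.

\begin{alphThm}[{\cite[Theorem B]{KK24}}]\label{thm:B}
The free twisted endomorphism functors induce decompositions
\begin{align*}
E(\End_{\alpha^R}(\Ind(\cC))^\omega) &\simeq E(\cC) \oplus NE_\alpha(\cC), \\
E(\Endbar_{\alpha^R}(\Ind(\cC))^\omega) &\simeq E(\cC) \oplus \NEbar_\alpha(\cC).
\end{align*}
\end{alphThm}

The splittings for localised tensor algebras and for the $A$-theory of mapping tori in \cite{KK24} are specialisations of Theorem~\ref{thm:A}, and we do not repeat them.

\subsection*{Outline of the proof}

Everything takes place in the category $\cP$ of diagrams $y \leftarrow x \to \alpha(y)$ in $\cC$.
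It is easy to map into $\cP$, and both $\Nil$-categories embed in it.
The point is that it is just as easy to map out of $\cP$.
An exact functor on $\cP$ amounts to two exact functors $F$ and $G$ on $\cC$ with transformations $F \to G \leftarrow F\alpha$, and it kills the two $\Nil$-categories precisely when these are invertible.
The quotient by both of them therefore has the universal property of $\cC_{\hN}$.
Comparing $\cP$ with the arrow category of $\cC_{\hN}$ then shows that $E$ sends \eqref{eq:torus} to a pushout once $\cC \oplus \cC$ is enlarged to $\Nil_\alpha(\cC) \oplus \Nilbar_\alpha(\cC)$.
The old span is a retract of the new one, and Theorem~\ref{thm:A} follows.
Inverting only one of the two transformations gives Theorem~\ref{thm:B}.

The ingredients have precedents.
We take $\cP$ and the two embeddings from \cite[\S 3.3]{KK24}, where they arise from the construction of Land-Tamme.
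For $\alpha = \id$, the category $\cP$ is Beilinson's model of the projective line \cite{Bei78}, and its objects are close to Waldhausen's Mayer-Vietoris presentations \cite{Wal78}.
The description of functors out of $\cP$ is an instance of the agreement of lax limits and lax colimits of stable categories, see Christ-Dyckerhoff-Walde \cite{CDW24}; we prove the case we need in a few lines.
Levin-Nocera-Saunier \cite{LNS25} use that agreement to model assembly maps of bordism-invariant functors.

What changes compared with \cite{KK24} is the following.
There, the quotient of $\cP$ is identified by citing \cite[Theorem 3.2]{LT23}, whose proof passes to $\Ind$-completions and their adjoint functors.
Here it is read off from a universal property, and the proof of Theorem~\ref{thm:A} uses no $\Ind$-objects at all.
The comparison with the arrow category replaces the final matrix computation and identifies the assembly map on the way.
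Lastly, Theorem~\ref{thm:B} no longer needs a second pushout, a second application of Land-Tamme's theorem, or further semiorthogonal decompositions.

\subsection*{Structure of the article}

In \S\ref{sec:recollections} we state the facts about Verdier quotients that we use and describe the functors out of a lax pullback.
The category $\cP$ and its quotient are studied in \S\ref{sec:kronecker}.
Theorem~\ref{thm:A} is proved in \S\ref{sec:aut} and Theorem~\ref{thm:B} in \S\ref{sec:end}.

\subsection*{Conventions}

Categories are $\infty$-categories in the sense of \cite{HTT}.
\begin{itemize}
\item A category is \textit{perfect} if it is small, stable and idempotent complete. Perfect categories and exact functors form the category $\catperf$, in which $\cA \oplus \cB$ is both the product and the coproduct.
\item For exact functors $f$ and $g$ with a common target, $f \oplus g$ is the functor $(x,y) \mapsto f(x) \oplus g(y)$.
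\item A \textit{thick} subcategory is a full stable subcategory closed under retracts. Generation always refers to thick subcategories.
\item Mapping spectra are denoted by $\hom$.
\end{itemize}

\section{Recollections on quotients and lax pullbacks}\label{sec:recollections}

We first record the general facts on which the proof depends.

\begin{recollect}[Localising invariants]\label{rec:quotients}
For a thick subcategory $\cA$ of a perfect category $\cB$, let $\cB/\cA$ be the idempotent completion of the Verdier quotient.
By \cite[Theorem I.3.3]{NS18} it has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item If $\cD$ is stable and idempotent complete, then $\Funex(\cB/\cA, \cD)$ is the full subcategory of $\Funex(\cB, \cD)$ on the functors which vanish on $\cA$.
\item For $x, y \in \cB$, the spectrum $\hom_{\cB/\cA}(x,y)$ is the colimit of $\hom_{\cB}(x, \cofib(z \to y))$ over $(z \to y) \in \cA_{/y}$.
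\end{enumerate}
The sequences $\cA \to \cB \to \cB/\cA$ are the \textit{Karoubi sequences} of \cite[Appendix A]{CDH20}.
Nullhomotopies of exact functors are unique when they exist, so we suppress them.
A \textit{localising invariant} is a functor $E \colon \catperf \to \cE$ to a stable category which preserves the zero object and takes Karoubi sequences to fiber sequences.
It need not preserve filtered colimits.
We fix such an $E$ and call a functor an \textit{$E$-equivalence} if $E$ inverts it.
\end{recollect}

\begin{lem}[Additivity]\label{lem:additivity}
Let $\cA_0$ and $\cA_1$ be thick subcategories which together generate a perfect category $\cB$, and suppose that $\hom(x_0, x_1) \simeq 0$ for all $x_0 \in \cA_0$ and $x_1 \in \cA_1$.
Then the inclusions induce an equivalence $E(\cA_0) \oplus E(\cA_1) \simeq E(\cB)$.
\end{lem}
\begin{proof}
For $y \in \cA_1$, the object $0 \to y$ is terminal in $(\cA_0)_{/y}$.
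Hence $\cA_1 \to \cB/\cA_0$ is fully faithful by (2).
Its image is thick and generates, so it is an equivalence.
This splits the fiber sequence $E(\cA_0) \to E(\cB) \to E(\cB/\cA_0)$.
\end{proof}

In particular, $E$ preserves finite products.

\begin{cons}[Lax pullback]
Let $M \colon \cC \to \cC$ be an exact endofunctor of a perfect category.
Define the perfect category $\cP_M$ as the pullback of the source-target functor $\cC^{\Delta^1} \to \cC \times \cC$ along $\id \times M$, as in \cite[\S 1]{Tam18}.
Its objects are triples $(x, y, r \colon x \to My)$, and we write $\pr_1$ and $\pr_2$ for the projections to $x$ and $y$.
Its mapping spectra are
\begin{equation}\label{eq:hom}
\hom\big((x,y,r), (x',y',r')\big) \simeq \hom(x,x') \times_{\hom(x, My')} \hom(y,y'),
\end{equation}
formed along $f \mapsto r' \circ f$ and $g \mapsto M(g) \circ r$.
By this formula, the functors
\[
u(x) = (x, 0, 0) \qquad \text{and} \qquad w(y) = (My, y, \id)
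\]
are fully faithful right adjoints of $\pr_1$ and $\pr_2$.
The two units give a square
\begin{equation}\label{eq:resolution}
\begin{tikzcd}
(x,y,r) \ar[r] \ar[d] & w(y) \ar[d, "\eta_y"] \\
u(x) \ar[r, "u(r)"] & u(My)
\end{tikzcd}
\end{equation}
which is natural in $(x,y,r)$.
It is cartesian, because $\pr_1$ inverts its vertical maps and $\pr_2$ inverts its horizontal maps.
\end{cons}

\begin{obs}\label{obs:projections}
The images of $u$ and $w$ generate $\cP_M$ by \eqref{eq:resolution}, and $\hom(u(x), w(y)) \simeq \hom(0,y) \simeq 0$.
So $u \oplus w$ is an $E$-equivalence by Lemma~\ref{lem:additivity}.
Composing it with $(\pr_1, \pr_2)$ gives a triangular matrix with identities on the diagonal.
Hence $(\pr_1, \pr_2) \colon \cP_M \to \cC \times \cC$ is an $E$-equivalence too.

For $M = \id$ we have $\cP_M = \cC^{\Delta^1}$, and $w$ is the inclusion of the invertible arrows.
Since $\fib \circ w \simeq 0$ and $\fib \circ u \simeq \id$, the invariant $E$ takes $\cC \xrightarrow{w} \cC^{\Delta^1} \xrightarrow{\fib} \cC$ to a fiber sequence.
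\end{obs}

We now describe the functors out of $\cP_M$.
Let $\cD$ be stable, and consider the category of triples $(F, G, \varphi)$ consisting of exact functors $F, G \colon \cC \to \cD$ and a transformation $\varphi \colon FM \to G$.
A triple defines exact functors $A_\varphi \colon \cP_M \to \cD^{\Delta^1}$ and $H_\varphi \colon \cP_M \to \cD$ by
\[
A_\varphi(x,y,r) = \big( Fx \xrightarrow{Fr} FMy \xrightarrow{\varphi_y} Gy \big)
\qquad \text{and} \qquad
H_\varphi = \fib \circ A_\varphi,
\]
where the first formula denotes the composite arrow.

\begin{lem}\label{lem:universal}
The assignment $(F, G, \varphi) \mapsto H_\varphi$ is an equivalence from the category of triples to $\Funex(\cP_M, \cD)$, and $H_\varphi \circ u \simeq F$.
\end{lem}
\begin{proof}
Send an exact functor $H$ to the triple formed by $Hu$, $\cofib(H\eta)$ and the canonical map $HuM \to \cofib(H\eta \colon Hw \to HuM)$.
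Applying $H$ to the cartesian square \eqref{eq:resolution} gives
\[
H(x,y,r) \simeq \fib\big( Hu(x) \to Hu(My) \to \cofib(H\eta_y) \big),
\]
so $H$ is recovered from its triple.
Conversely, $H_\varphi u = \fib(F \to 0) \simeq F$, and $H_\varphi \eta$ is the canonical map $\fib(\varphi) \to FM$.
Passing to its cofiber returns $\varphi \colon FM \to G$.
Both identifications are natural, so the two assignments are mutually inverse.
\end{proof}

\section{The main theorem}

For the rest of the article, $\alpha$ is an exact endofunctor of a perfect category $\cC$.
We place both kinds of twisted endomorphisms in a single lax pullback and obtain the two theorems from its quotients.

\subsection{The twisted Kronecker category}\label{sec:kronecker}

The following definitions are those of \cite{KK24}.

\begin{defn}[Twisted nilpotent endomorphisms]\label{def:nil}
Let $\End_\alpha(\cC)$ and $\Endbar_\alpha(\cC)$ be the pullbacks of $\cC^{\Delta^1} \to \cC \times \cC$ along $(\id, \alpha)$ and $(\alpha, \id)$.
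Their objects are pairs $(x, f \colon x \to \alpha x)$ and $(x, f \colon \alpha x \to x)$.
Both have a forgetful functor $\fgt$ to $\cC$.
It has a section $x \mapsto (x,0)$, called $\triv$ in the first case and $\trivbar$ in the second.
The images of these sections generate thick subcategories $\Nil_\alpha(\cC)$ and $\Nilbar_\alpha(\cC)$.
Put
\[
NE_\alpha(\cC) = \Sigma \cofib\big(E(\cC) \xrightarrow{\triv} E(\Nil_\alpha(\cC))\big),
\]
and define $\NEbar_\alpha(\cC)$ in the same way from $\trivbar$.
The retraction $\fgt$ gives splittings
\begin{equation}\label{eq:nil}
E(\Nil_\alpha(\cC)) \simeq E(\cC) \oplus \Omega NE_\alpha(\cC),
\qquad
E(\Nilbar_\alpha(\cC)) \simeq E(\cC) \oplus \Omega \NEbar_\alpha(\cC).
\end{equation}
\end{defn}

\begin{cons}[Twisted Kronecker category]
Let $\cP = \cP_M$ for $My = y \oplus \alpha y$.
A map into a direct sum is a pair of maps, so $\cP$ is also the pullback of $\cC^{\Delta^1} \times \cC^{\Delta^1} \to \cC^2 \times \cC^2$ along $(x,y) \mapsto ((x,y), (x, \alpha y))$.
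We write its objects as $(x, y, r_0 \colon x \to y, r_1 \colon x \to \alpha y)$.
Base change of the fully faithful functor $\cC \to \cC^{\Delta^1}$, in the first or in the second factor, gives fully faithful exact functors
\begin{align*}
j &\colon \End_\alpha(\cC) \to \cP, & (x,f) &\mapsto (x, x, \id, f), \\
\bar\jmath &\colon \Endbar_\alpha(\cC) \to \cP, & (x,f) &\mapsto (\alpha x, x, f, \id).
\end{align*}
Set $i = j \circ \triv$ and $\bar\imath = \bar\jmath \circ \trivbar$, and let $\cN \subseteq \cP$ be the thick subcategory generated by their images.
\end{cons}

\begin{lem}\label{lem:kernel}
The functor $j \oplus \bar\jmath \colon \Nil_\alpha(\cC) \oplus \Nilbar_\alpha(\cC) \to \cN$ is an $E$-equivalence.
\end{lem}
\begin{proof}
The functors $j$ and $\bar\jmath$ identify the two $\Nil$-categories with the thick subcategories generated by the images of $i$ and $\bar\imath$.
By Lemma~\ref{lem:additivity} it is enough to see that $\hom(i(x), \bar\imath(y)) \simeq 0$.
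Formula \eqref{eq:hom} presents this spectrum as the pullback of the two summand inclusions
\[
\hom(x, \alpha y) \longrightarrow \hom(x,y) \oplus \hom(x, \alpha y) \longleftarrow \hom(x,y),
\]
which is zero.
\end{proof}

\begin{rmk}
In the other direction, \eqref{eq:hom} gives
\[
\hom(\bar\imath(y), i(x)) \simeq \fib\big(\hom(y,x) \xrightarrow{\alpha} \hom(\alpha y, \alpha x)\big).
\]
So the decomposition of $\cN$, which is stated to be orthogonal in \cite[\S 3.3]{KK24}, is orthogonal only when $\alpha$ is fully faithful.
This does not affect the theorems there, for which semiorthogonality is enough.
\end{rmk}

For our choice of $M$, a transformation $\varphi \colon FM \to G$ is a pair of transformations $\varphi_0 \colon F \to G$ and $\varphi_1 \colon F\alpha \to G$.
The definition of $A_\varphi$ gives equivalences of functors $\cC \to \cD^{\Delta^1}$
\begin{equation}\label{eq:values}
A_\varphi \circ i \simeq \varphi_0 \qquad \text{and} \qquad A_\varphi \circ \bar\imath \simeq \varphi_1.
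\end{equation}
The triples with $\varphi_0$ and $\varphi_1$ invertible are exactly the cocones on the span in \eqref{eq:torus}.
Indeed, an equivalence $F \circ (\id \oplus \alpha) \simeq G \circ (\id \oplus \id)$ of exact functors on the coproduct $\cC \oplus \cC$ is the same as an equivalence on each summand.
Let $(\iota, \iota', \theta)$ be the triple given by the square \eqref{eq:torus} itself.

\begin{lem}\label{lem:quotient}
The functor $H_\theta \colon \cP \to \cC_{\hN}$ induces an equivalence $\cP/\cN \simeq \cC_{\hN}$.
\end{lem}
\begin{proof}
Let $\cD$ be perfect.
By \eqref{eq:values}, a functor $H_\varphi \colon \cP \to \cD$ vanishes on $\cN$ if and only if $\varphi_0$ and $\varphi_1$ are invertible.
Lemma~\ref{lem:universal} therefore identifies the space of exact functors $\cP/\cN \to \cD$ with the space of cocones with vertex $\cD$, that is, with the space of exact functors $L \colon \cC_{\hN} \to \cD$.
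Under this identification $L$ corresponds to $H_{L\theta} \simeq L \circ H_\theta$.
Now apply the Yoneda lemma.
\end{proof}

\subsection{\texorpdfstring{$K$}{K}-theory of twisted automorphisms}\label{sec:aut}

We can now correct the square \eqref{eq:torus} so that $E$ preserves it.

\begin{prop}\label{prop:square}
There is a commutative square
\begin{equation}\label{eq:nilsquare}
\begin{tikzcd}[column sep=large]
\Nil_\alpha(\cC) \oplus \Nilbar_\alpha(\cC) \ar[r, "\fgt \oplus \fgt"] \ar[d, "\fgt \oplus \alpha\fgt"'] & \cC \ar[d, "\iota'"] \\
\cC \ar[r, "\iota"] & \cC_{\hN}
\end{tikzcd}
\end{equation}
which restricts to \eqref{eq:torus} along $\triv \times \trivbar$ and which $E$ takes to a pushout.
\end{prop}
\begin{proof}
As $H_\theta$ vanishes on $\cN$, the functor $A_\theta$ takes $\cN$ to invertible arrows.
This gives the left square in the commutative diagram
\[
\begin{tikzcd}[column sep=large]
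\cN \ar[r, hook] \ar[d] & \cP \ar[r, "{(\pr_1, \pr_2)}"] \ar[d, "A_\theta"] & \cC \times \cC \ar[d, "\iota \times \iota'"] \\
\cC_{\hN} \ar[r, hook, "w"] & (\cC_{\hN})^{\Delta^1} \ar[r, "{(\pr_1, \pr_2)}"] & \cC_{\hN} \times \cC_{\hN}.
\end{tikzcd}
\]
Apply $E$.
In the left square, $H_\theta$ identifies the upper horizontal cofiber with $E(\cC_{\hN})$ by Lemma~\ref{lem:quotient}, and $\fib$ does the same for the lower one by Observation~\ref{obs:projections}.
Since $H_\theta = \fib \circ A_\theta$, the map between these cofibers is an equivalence, so the left square is cartesian.
The right square is cartesian because its horizontal maps are equivalences, again by Observation~\ref{obs:projections}.

The lower composite is the diagonal.
That the outer rectangle is cartesian thus means that $E$ takes the square
\[
\begin{tikzcd}
\cN \ar[r, "\pr_2"] \ar[d, "\pr_1"'] & \cC \ar[d, "\iota'"] \\
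\cC \ar[r, "\iota"] & \cC_{\hN},
\end{tikzcd}
\]
with homotopy $A_\theta|_{\cN}$, to a pullback.
As $\cE$ is stable, this pullback is also a pushout.
Precomposing with the $E$-equivalence $j \oplus \bar\jmath$ of Lemma~\ref{lem:kernel} yields \eqref{eq:nilsquare}.
By \eqref{eq:values}, its homotopy restricts to $\theta_0$ along $\triv$ and to $\theta_1$ along $\trivbar$, so the restricted square is \eqref{eq:torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $S$ and $S'$ be the spans in $\cE$ obtained by applying $E$ to the upper left spans of \eqref{eq:torus} and \eqref{eq:nilsquare}.
The functors $\triv \times \trivbar$ and $\fgt \times \fgt$ on the middle terms, with identities on the outer terms, define maps $S \to S' \to S$ whose composite is the identity.
By \eqref{eq:nil}, the resulting splitting is
\[
S' \simeq S \oplus \big( 0 \longleftarrow \Omega NE_\alpha(\cC) \oplus \Omega \NEbar_\alpha(\cC) \longrightarrow 0 \big).
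\]
Now take pushouts.
The pushout of $S$ is $E(\cC)_{\hN}$, and that of the second summand is $NE_\alpha(\cC) \oplus \NEbar_\alpha(\cC)$.
By Proposition~\ref{prop:square}, the pushout of $S'$ is $E(\cC_{\hN})$ and $S \to S'$ induces the assembly map.
The square \eqref{eq:nilsquare} and the maps of spans are functorial in $(\cC, \alpha)$ and do not depend on $E$, so the decomposition is natural in both.
\end{proof}

\subsection{\texorpdfstring{$K$}{K}-theory of twisted endomorphisms}\label{sec:end}

Dividing $\cP$ by only one of the $\Nil$-categories gives the second theorem.
Its statement involves $\Ind$-completions, about which we use the following standard facts \cite[\S\S 2--3]{BGT13}.
For a perfect category $\cB$ one has $\Ind(\cB) \simeq \Funex(\cB, \Sp^{\op})^{\op}$ and $\Ind(\cB)^\omega \simeq \cB$.
For an exact functor $f$, the right adjoint of $\Ind(f)$ is precomposition with $f$.
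As in \cite{KK24}, the \textit{free twisted endomorphism} functors $\free$ and $\freebar$ are the left adjoints of the forgetful functors from $\End_{\alpha^R}(\Ind(\cC))$ and $\Endbar_{\alpha^R}(\Ind(\cC))$ to $\Ind(\cC)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\pi \colon \cP \to \cT$ be the quotient by $j(\Nil_\alpha(\cC))$, and let $\cD$ be stable and idempotent complete.
By Lemma~\ref{lem:universal} and \eqref{eq:values}, $\Funex(\cT, \cD)$ is the category of triples with $\varphi_0$ invertible.
This is the category of pairs $(F, F\alpha \to F)$, where $F$ is the restriction along $\pi u$.

Taking $\cD = \Sp^{\op}$ and passing to opposite categories identifies $\Ind(\cT)$ with the category of pairs $(X, X \to \alpha^R X)$, which is $\End_{\alpha^R}(\Ind(\cC))$.
The right adjoint of $\Ind(\pi u)$ becomes the forgetful functor.
Hence $\cT \simeq \End_{\alpha^R}(\Ind(\cC))^\omega$, and $\pi u$ corresponds to $\free$.
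Taking $\cD = \cC$, the pair $(\id, 0)$ provides a retraction of $\pi u$.

It remains to find the cofiber of $E(\pi u)$, which is the cofiber of the map
\[
(E(u), E(j)) \colon E(\cC) \oplus E(\Nil_\alpha(\cC)) \to E(\cP).
\]
By Observation~\ref{obs:projections}, $\pr_2$ identifies the cofiber of $E(u)$ with $E(\cC)$.
Since $\pr_2 \circ j = \fgt$, we are left with the cofiber of $E(\fgt) \colon E(\Nil_\alpha(\cC)) \to E(\cC)$.
This is $NE_\alpha(\cC)$ by \eqref{eq:nil}.

For the second decomposition, divide by $\bar\jmath(\Nilbar_\alpha(\cC))$ instead.
Then $\varphi_1$ is inverted, so functors out of the quotient are pairs $(F, F \to F\alpha)$, and its $\Ind$-completion is $\Endbar_{\alpha^R}(\Ind(\cC))$.
The pair $(\id, 0)$ again gives a retraction, and $\pr_2 \circ \bar\jmath = \fgt$, so the same computation produces $\NEbar_\alpha(\cC)$.
\end{proof}

\begin{thebibliography}{HKVWW01}

\bibitem[BHS64]{BHS64} H.~Bass, A.~Heller and R.~G.~Swan, \textit{The Whitehead group of a polynomial extension}, Publ. Math. IH\'ES 22 (1964).

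\bibitem[Bei78]{Bei78} A.~A.~Beilinson, \textit{Coherent sheaves on $\mathbb{P}^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[BGT13]{BGT13} A.~J.~Blumberg, D.~Gepner and G.~Tabuada, \textit{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).

\bibitem[CDH+20]{CDH20} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \textit{Hermitian $K$-theory for stable $\infty$-categories II: Cobordism categories and additivity}, arXiv:2009.07224.

\bibitem[CDH+26]{CDH26} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \textit{Hermitian $K$-theory for stable $\infty$-categories IV: Karoubi-Grothendieck-Witt theory}, arXiv:2611.13248.

\bibitem[CDW24]{CDW24} M.~Christ, T.~Dyckerhoff and T.~Walde, \textit{Lax additivity}, arXiv:2402.12251.

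\bibitem[Gra76]{Gra76} D.~Grayson, \textit{Higher algebraic $K$-theory II (after Daniel Quillen)}, Lecture Notes in Math. 551, Springer (1976).

\bibitem[Gra88]{Gra88} D.~Grayson, \textit{The $K$-theory of semilinear endomorphisms}, J. Algebra 113 (1988).

\bibitem[HKVWW01]{HKVWW01} T.~H\"uttemann, J.~R.~Klein, W.~Vogell, F.~Waldhausen and B.~Williams, \textit{The ``fundamental theorem'' for the algebraic $K$-theory of spaces I}, J. Pure Appl. Algebra 160 (2001).

\bibitem[KK24]{KK24} D.~Kirstein and C.~Kremer, \textit{A twisted Bass-Heller-Swan decomposition for localising invariants}, arXiv:2410.22877.

\bibitem[LT23]{LT23} M.~Land and G.~Tamme, \textit{On the $K$-theory of pushouts}, arXiv:2304.12812.

\bibitem[LNS25]{LNS25} J.~Levin, G.~Nocera and V.~Saunier, \textit{A model for the assembly map of bordism-invariant functors}, arXiv:2506.05238.

\bibitem[LS16]{LS16} W.~L\"uck and W.~Steimle, \textit{A twisted Bass-Heller-Swan decomposition for the algebraic $K$-theory of additive categories}, Forum Math. 28 (2016).

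\bibitem[Lur09]{HTT} J.~Lurie, \textit{Higher topos theory}, Ann. of Math. Studies 170, Princeton University Press (2009).

\bibitem[NS18]{NS18} T.~Nikolaus and P.~Scholze, \textit{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Sau23]{Sau23} V.~Saunier, \textit{The fundamental theorem of localizing invariants}, Ann. $K$-Theory 8 (2023).

\bibitem[Tam18]{Tam18} G.~Tamme, \textit{Excision in algebraic $K$-theory revisited}, Compos. Math. 154 (2018).

\bibitem[Wal78]{Wal78} F.~Waldhausen, \textit{Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978).

\end{thebibliography}

\end{document}
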